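# The exact number and the stability of the libration points in the pseudo-Newtonian planar circular restricted four-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The libration points of the pseudo-Newtonian restricted four-body problem with three equal primaries are determined for every value $\epsilon>0$ of the transition parameter. They were previously counted numerically, for $\epsilon\le1$. We prove that there are exactly eight critical values of $\epsilon$, and that the nine intervals between them carry 22, 16, 22, 16, 16, 10, 16, 10 and 4 libration points. The counts at the critical values and the linear stability of every nondegenerate point are also obtained. In particular, the central point, reported earlier to be always stable, is unstable for $\epsilon<2/3$. The main step shows that a libration point off the symmetry axes can never be degenerate. Finally, the central Newton–Raphson basin is shown to be the only unbounded one whenever the central point is nondegenerate.

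## 1. Introduction

Counting the libration points is a classical question in the equilateral restricted four-body problem. For Newtonian primaries, Pedersen [1] found 8, 9 or 10 points, with ten for equal masses (see also [2] and the review [3]). Complete proofs, both computer-assisted, were given by Barros and Leandro [4] and by Figueras, Tucker and Zgliczyński [5]. For three fixed centres with a single power law and no rotation, a sharp count has recently been obtained in [6].

Dubeibe, Lora-Clavijo and González [7] introduced a pseudo-Newtonian three-body model with a repulsive inverse-cube term, whose libration points were explored by Zotos [8]. Suraj, Zotos, Aggarwal and Mittal [9] extended the model to three equal primaries. They found numerically the sequence 22, 16, 22, 16, 10 for $\epsilon\in(0,1]$. Their paper is the closest earlier work, and we know of no proof of these counts.

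The difficulty lies off the symmetry axes. For equal masses and a single attracting power law, convexity or integral representations force the equilibria to be symmetric (e.g., [10, 11]). Here this fails, and up to twelve asymmetric points coexist.

The present paper gives the complete classification for all $\epsilon>0$. Two starting ideas are classical. The equations are written in squared distances, following Dziobek and Albouy [10], and the parameters are regarded as functions of the position, as in [1, 4, 6]. The new ingredient is a Stieltjes representation of the Hessian, which fixes its signature at every asymmetric libration point. The proofs need no computer: their numerical input consists of explicit algebraic expressions evaluated at a few rational points.

Section 2 describes the model. The libration points are counted in Section 3, and their stability is determined in Section 4. Section 5 concerns the basins of attraction, and Section 6 lists the conclusions.

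## 2. Description of the mathematical model

Three primaries of mass $1/3$ form an equilateral triangle of unit side, rotating with unit angular velocity. As in [9], the fourth body obeys
$$\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\qquad 
\Omega=\frac{x^2+y^2}{2}+\sum_{j=1}^3\Big(\frac1{3r_j}-\frac{\epsilon}{54\,r_j^3}\Big),$$
where $r_j$ is its distance from the $j$-th primary. The speed of light enters only through $\epsilon/c^4$, and we set $c=1$. The Jacobi integral is $2\Omega-\dot x^2-\dot y^2$.

Put $q=(X,Y)=\sqrt3(x,y)$, so that the primaries $P_j$ are the cube roots of unity, with $P_1=(1,0)$. Let
$$V=\sqrt3\,\Omega,\qquad k=\epsilon/2,\qquad w=3^{-3/2},\qquad s_j=|q-P_j|^2 .$$
Then
$$\nabla V=\sum_j g(s_j)(q-P_j),\qquad g(s)=w-s^{-3/2}+ks^{-5/2}.$$
We write
$$\rho=|q|,\quad \sigma=\rho^2,\quad m=1+\sigma,\quad s_*=2+\sigma,\quad E=1+\sigma+\sigma^2,\quad p=s_1s_2s_3 .$$
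Since $s_j=m-2q\cdot P_j$,
$$P(s):=\prod_j(s-s_j)=s^3-3ms^2+3Es-p,\qquad (1-\rho^3)^2\le p\le m^3. \tag{1}$$
Up to a factor, the only linear relation among the vectors $q-P_j$ is $\sum(s_j-s_*)(q-P_j)=0$. Hence $q$ is a libration point if and only if, for some number $\mu_0$,
$$g(s_j)=\mu_0(s_j-s_*),\qquad j=1,2,3. \tag{2}$$

The origin is always a libration point, called *central*. The other libration points on the $X$-axis are called *collinear*, and each has two rotated copies. A point is *asymmetric* if the $s_j$ are distinct. Such points occur in sets of six.

## 3. Parametric evolution of the libration points

**Theorem 1.** *There are critical values $0<\epsilon_1<\dots<\epsilon_8$, with*
$$\epsilon_4=\frac23+\frac{4\sqrt3}{27},\qquad \epsilon_5<1<\epsilon_6,$$
*for which the number of libration points is as follows.*

| Transition parameter | On the three axes (centre included) | Asymmetric | Total |
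|---|---|---|---|
| $(0,\epsilon_1)$ | 16 | 6 | **22** |
| $\epsilon_1$ | 13 | 6 | **19** |
| $(\epsilon_1,\epsilon_2]$ | 10 | 6 | **16** |
| $(\epsilon_2,\epsilon_3)$ | 10 | 12 | **22** |
| $[\epsilon_3,\epsilon_4)\cup(\epsilon_4,\epsilon_5)$ | 10 | 6 | **16** |
| $\epsilon_4,\ \epsilon_5,\ \epsilon_6$ | 7 | 6 | **13** |
| $(\epsilon_5,\epsilon_6)$ | 4 | 6 | **10** |
| $(\epsilon_6,\epsilon_7)$ | 10 | 6 | **16** |
| $[\epsilon_7,\epsilon_8)$ | 10 | 0 | **10** |
| $\epsilon_8$ | 7 | 0 | **7** |
| $(\epsilon_8,\infty)$ | 4 | 0 | **4** |

The values $\epsilon_i=2k_i$ are defined exactly in Lemmas 1 and 5. For orientation only, interpolation in formulas (3) and (7) gives
$$\epsilon_1,\dots,\epsilon_8\approx0.6776,\ 0.7022,\ 0.8134,\ 0.9233,\ 0.9293,\ 1.2159,\ 1.2615,\ 1.2698 .$$

### 3.1. Case I: Collinear libration points

On the $X$-axis put
$$a=|X-1|,\quad b=\sqrt{X^2+X+1},\quad \xi=X+\tfrac12,\quad \lambda=a/b,\quad z=\xi^2/b^2,$$
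so that $b^{-2}=\frac43(1-z)$. Then $F_k(X):=V_X(X,0)=kB-A=B(k-K)$, where
$$A=\frac{X-1}{a^3}+\frac{2\xi}{b^3}-\frac X{\sqrt3},\qquad B=\frac{X-1}{a^5}+\frac{2\xi}{b^5},\qquad K=\frac AB. \tag{3}$$
For $X<1$, differentiation gives
$$b^5F_k'=kH-b^2G,\qquad G=2-6z-\frac{b^3}{\sqrt3}-\frac2{\lambda^3},\qquad H=2-10z-\frac4{\lambda^5}, \tag{4}$$
$$\tfrac12F_k''=\frac3{a^4}-\frac{10k}{a^6}+\frac{\xi\,\tau_k}{b^5},\qquad \tau_k=9-15z-\tfrac{20k}3(1-z)(3-7z). \tag{5}$$
Near the origin,
$$-A=\big(\tfrac32+\tfrac1{\sqrt3}\big)X+\tfrac{45}8X^2+\cdots,\qquad -B=\tfrac92X+\tfrac{105}8X^2+\cdots.$$
Thus $K$ is analytic at $0$, and $k_4:=K(0)=\frac13+\frac{2\sqrt3}{27}=0.4616\ldots$ Since $k_4>3/7$, we have $K'(0)<0$.

**Table 1.** Rounded values of $K$, and of the function $\kappa$ in (7).

| $X$ | $K$ | $\kappa$ | $X$ | $K$ | $\kappa$ |
|---|---|---|---|---|---|
| 1.75 | 0.3385 | | −0.75 | 0.6086 | |
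| 0.32 | 0.3454 | 0.3459 | −0.875 | 0.6202 | |
| 0.30 | 0.3575 | 0.3568 | −1.05 | 0.6349 | |
| −0.30 | 0.4075 | 0.4068 | −1.1 | 0.6331 | 0.6157 |
| −0.31 | 0.3996 | 0.4061 | −1.3 | 0.5620 | |
| −0.5 | 0.7886 | | −1.4 | 0.4646 | |

**Lemma 1.** *Apart from $0$, the function $B$ has a single zero $X_0\in(-\frac12,-\frac25)$, and $A(X_0)<0$. It is positive exactly on $(X_0,0)\cup(1,\infty)$. The set $\{K>0\}$ consists of three intervals, on which $K$ behaves as follows when $X$ increases.*

*(a) On $(1,X_+)$ it rises from $0$ to a maximum $k_1\in(0.338,0.34)$ at $X_1$, and returns to $0$.*

*(b) On $(X_c,1)$, where $X_c>X_0$, it rises from $0$ to a maximum $k_5\in(k_4,\frac12)$ at $X_5<0$, and returns to $0$.*

*(c) On $(X_-,X_0)$, where $X_->-\frac{13}8$, it rises from $0$ to a maximum $k_8$ at $X_8$, falls to a minimum $k_6>\frac12$ at $X_6$, and rises to $+\infty$. Here $-1.1<X_8<-0.875<X_6$.*

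*The derivative $K'$ has no other zeros in these intervals.*

*Proof.* We use the following observation twice. Suppose that a function is positive somewhere on an interval, has nonpositive limits at both ends, and takes each positive value at most twice, counting multiplicity. Then its positivity set is an interval containing exactly one critical point.

**(a)** For $X>1$ we have $B>0$, while $A$ decreases and $A(3)<0$. So we may assume $X\le3$, where $\lambda\le2/\sqrt{13}$. With $u=a^{-2}$, let $L=a^2\partial_X^2+3a\partial_X=4u^2\partial_u^2$. Since $\frac34<z<1$ and $a\xi<b^2$,
$$-LA=\sqrt3a+2ab^{-3}\big(9z-3-a\xi b^{-2}(15z-9)\big)>0,$$
$$LB=8a^{-4}-6ab^{-5}(5z-1)+10a^2\xi b^{-7}(7z-3)>8a^{-4}(1-3\lambda^5).$$
Hence $\partial_u^2F_k>2k(1-3\lambda^5)>0$, and the observation applies.

For $k=0.34$ we have $\partial_u^2F_k>\frac12$. At $X=1.75$ we have $F_k>0.0048$ and $|\partial_uF_k|<0.045$. Therefore $F_{0.34}>0.0048-0.045^2>0$ throughout, and $k_1<0.34$. Table 1 gives the lower bound.

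**(b)** First let $-\frac1{10}\le X<1$, so that $\frac{16}{91}\le z<\frac34$. The function $\Psi_k=a^6F_k''/2$ satisfies
$$-\Psi_k'/a=6+6\lambda^4\sqrt z\,\tau_k-\lambda^5\tilde\tau_k,$$
$$\tilde\tau_k=3(35z^2-30z+3)-20k(1-z)(21z^2-14z+1).$$
For $k=0$ and $k=\frac12$, and hence for all $k$ between them, we have $\tilde\tau_k<3.2$ and the following bounds:

- if $z\le\frac14$, then $\tau_k\ge\frac32$ and $1\le\lambda^5<2.1$;
- if $\frac14\le z\le\frac35$, then $\tau_k\ge0$ and $\lambda\le1$;
- if $z\ge\frac35$, then $\tau_k\ge-\frac94$ and $\lambda<\frac12$.

In each case $\Psi_k'<0$. Since $\Psi_0(1^-)=0$ and $\Psi_{1/2}(-\frac1{10})=-0.022\ldots$, it follows that $\Psi_0>0>\Psi_{1/2}$. Consequently $B''<0$, and $F_k''<0$ for $k\ge\frac12$. Thus, for every $k>0$, $F_k''$ has at most one zero in $[-\frac1{10},1)$, counting multiplicity.

On $[-\frac12,-\frac1{10}]$ we also have $B''<0$, directly from (5). Concavity, together with $B(0)=0$ and $B(-\frac12)<0<B(-\frac25)$, gives $X_0$ and the sign of $B$ on $[-\frac12,1)$. Clearly $B<0$ for $X<-\frac12$. At $X_0$ we have $a<\frac32$, so
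$$A(X_0)=X_0\big(3a^{-4}-3^{-1/2}\big)<0.$$
Hence $K\to-\infty$ as $X\downarrow X_0$, and $K\to+\infty$ as $X\uparrow X_0$.

Now fix $k_0=0.465$ and let $-\frac12\le X\le-\frac1{10}$. Write $F_{k_0}''/2=T-U$, where
$$T=\xi b^{-5}\,(-0.3+16z-21.7z^2),\qquad U=4.65a^{-6}-3a^{-4}.$$
Both factors of $T$, and the function $U$, increase with $\xi$. Their values at the endpoints give:

| $\xi$ | $[0,\frac16]$ | $[\frac16,\frac14]$ | $[\frac14,\frac13]$ | $[\frac13,\frac25]$ |
|---|---|---|---|---|
| $T>$ | −0.10 | 0.07 | 0.33 | 0.67 |
| $U<$ | −0.12 | 0 | 0.23 | 0.58 |

So $F_k''>0$ on this interval for all $k\le k_0$. For such $k$, Rolle's theorem allows $F_k$ at most three zeros in $(X_0,1)$, counting multiplicity.

At $X=-\frac1{10}$ we have $F_{k_0}=0.00045\ldots$ and $F_{k_0}'=-0.021\ldots$ By convexity, $F_k\ge F_{k_0}>0$ on $(X_0,-\frac1{10}]$ for $k\ge k_0$. The bound of three zeros therefore holds for these $k$ too. One zero comes from $B(0)=0$, so the observation applies to $K$.

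From $K'(0)<0$ we get $X_5<0$ and $k_5>k_4$. On $[-\frac1{10},1)$ the function $F_{1/2}$ is concave and initially positive, so $0$ is its only zero. Hence $k_5<\frac12$.

**(c)** On $[-\frac12,X_0)$ consider
$$F_{3/4}=X/\sqrt3+a^{-2}-\tfrac34a^{-4}-2\xi^3b^{-5}.$$
It is positive at $-\frac12$, and its derivative exceeds $3^{-1/2}+2a^{-3}-3a^{-5}-0.13>0$. Since $|B|$ decreases, $K=\frac34+F_{3/4}/|B|$ has positive derivative there.

For $X<-\frac12$ we use $z$ as the variable, and a dot for $d/dz$. The function $\lambda=\sqrt z+\sqrt{3(1-z)}$ is concave, increases on $[0,\frac14]$, and lies in $[\sqrt3,2]$ for $z\le\frac34$. So $G$ is concave. It is positive at $z=0$ and at $z=\frac15$, where $G=0.024\ldots$ Because $A'=G/b^3$ and $A(-\frac12)<0<A(-\frac{13}8)$, the function $A$ has a single zero $X_-<-\frac12$. This zero exceeds $-\frac{13}8$, so $z<0.63$ on $(X_-,-\frac12)$.

At a critical point of $K$ with value $k>0$, we have $kH=b^2G$. The sign of $K''$ is then opposite to that of $\frac d{dz}(kH-b^2G)$.

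*Suppose $z<\frac15$.* Then $G$ and $H$ are positive. Put $l=k/b^2=G/H$. On $[0,\frac15]$ the derivative of $b^3/\sqrt3$ is less than $1$. Hence
$$G-0.7H=0.6+(z-b^3/\sqrt3)+(2.8\lambda^{-5}-2\lambda^{-3})$$
increases from the value $0.019\ldots$ So $l>0.7$ and $k>\frac12$. Moreover,
$$\dot G-l\dot H>10l-7+\lambda^{-6}\dot\lambda\,(18-20l).$$
The right side is positive if $l\le0.9$. If $z\le\frac1{729}$, then $G<1.38$ and $H>1.72$, so indeed $l<0.9$. If $l>0.9$, we therefore have $\lambda^{-6}\dot\lambda<1/(54\sqrt z)<\frac12$, and the right side exceeds $2$. Thus
$$\tfrac d{dz}(kH-b^2G)=-b^2\big(\dot G-l\dot H+G/(1-z)\big)<0,$$
and the critical point is a strict minimum.

*Suppose $z\ge\frac15$.* Then $H<0$, so $G<0$ and $z>\frac15$. Write
$$\frac{b^2G}{H}=\frac{-G/(5z-1)}{2b^{-2}+4/\big((5z-1)b^2\lambda^5\big)}.$$
The numerator is positive and has positive derivative, since $-G$ is convex and negative at $\frac15$. The denominator decreases, since
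$$\frac d{dz}\log\big((5z-1)b^2\lambda^5\big)=\frac1{z-1/5}+\frac1{1-z}+\frac{5\dot\lambda}\lambda\ge5-\frac{10}3>0.$$
Hence $\frac d{dz}(kH-b^2G)>0$, and the critical point is a strict maximum.

Each of the two ranges therefore contains at most one critical point. Table 1 shows that both exist, in the stated intervals. ∎

### 3.2. Case II: Asymmetric libration points

Let $[f]=f[s_1,s_2,s_3]$ be the second divided difference. For distinct nodes, $[f]=\sum f(s_j)/P'(s_j)$. Let $\langle\cdot\rangle$ denote the uniform average over the simplex $t_j\ge0$, $\sum t_j=1$, and put
$$Z=\sum t_js_j,\qquad \tilde Z=\sum t_j\,p/s_j .$$
The Hermite–Genocchi formula [12] states that $[f]=\frac12\langle f''(Z)\rangle$.

For every $q\ne P_j$ there are unique numbers $W,\kappa,\mu$ such that
$$h(s)=W-s^{-3/2}+\kappa s^{-5/2}-\mu(s-s_*)$$
vanishes at the roots of $P$, with multiplicity. They are the analytic functions
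$$\kappa=\frac{[s^{-3/2}]}{[s^{-5/2}]},\qquad \mu=\frac{3\langle Z^{1/2}\rangle}{7\langle\tilde Z^{3/2}\rangle},\qquad W=\frac{\langle Z^{3/2}\rangle-\frac37s_*\langle Z^{1/2}\rangle}{\langle\tilde Z^{3/2}\rangle}. \tag{6}$$
The first formula is $[h]=0$. The second follows from Cramer's rule for the equations $s_j^{5/2}h(s_j)=0$. Here one uses that $\det(1,s_j^{5/2},s_j^{7/2})$, divided by the Vandermonde determinant of the $s_j$, is the divided difference of $s^{7/2}$ at the nodes $p/s_j$. The third formula is $[s^{5/2}h]=0$. On the $X$-axis,
$$\kappa=a^2\,\frac{3\lambda^3+6\lambda^2+4\lambda+2}{5\lambda^5+10\lambda^4+8\lambda^3+6\lambda^2+4\lambda+2}. \tag{7}$$

By construction,
$$\sum_j\big(W-s_j^{-3/2}+\kappa s_j^{-5/2}\big)(q-P_j)=0\quad\text{for all }q. \tag{8}$$
By (2), **an asymmetric point is a libration point exactly when $W=w$ and $\kappa=k$.**

Clearly $\kappa,\mu>0$. Jensen's inequality gives $0<W\le(1+\rho)^3E^{-3/2}$, so $W\to0$ at infinity. Evaluating $h$ at the smallest $s_j$, which is less than $s_*$, gives
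$$\kappa<\min_js_j. \tag{9}$$

**Lemma 2.** *If $\frac16\le\sigma\le\frac45$, then $W>w$.*

*Proof.* The variance of $\sum t_jc_j$ is $\frac1{12}\sum(c_j-\bar c)^2$, where $\bar c$ is the mean of the $c_j$. By (1), $Z$ has mean $m$ and variance $\sigma/2$. Similarly, $\tilde Z$ has mean $E$ and variance
$$\tfrac12(E^2-mp)\le\tfrac12\sigma(m+\rho)^2\le\tfrac98\sigma m^2.$$
By Cauchy–Schwarz, $\langle\tilde Z^{3/2}\rangle^2\le E(E^2+\frac98\sigma m^2)$.

For $0\le t\le2$, the signs of the third derivatives give
$$t^{3/2}\ge1+\tfrac32(t-1)+(2\sqrt2-\tfrac52)(t-1)^2,$$
$$t^{1/2}\le1+\tfrac12(t-1)-(\tfrac32-\sqrt2)(t-1)^2.$$
Apply these to $t=Z/m$, and use $s_*\ge\frac32m$ and $m\le\frac95$. The numerator of $W$ is then at least
$$m^{1/2}\Big(\frac{1+4\sigma}7+\frac{3\sigma}{16m}\Big)\ge m^{1/2}\,\frac{3+14\sigma}{21}.$$
So $27W^2>1$ whenever $392E^3+441\sigma m^2E-24m(3+14\sigma)^2$ is negative. This polynomial equals
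$$176-615\sigma-3045\sigma^2-196\sigma^3+3675\sigma^4+1617\sigma^5+392\sigma^6 .$$
By Descartes' rule it has at most two positive roots. It is positive at $0$ and at infinity, and negative at $\frac16$ and $\frac45$. Hence it is negative on $[\frac16,\frac45]$. ∎

**Lemma 3.** *The function $\nu(s)=-s^2h(s)/(\mu P(s))$ satisfies*
$$\nu(s)=1+\int_0^\infty\frac{\varphi(t)\,dt}{s+t},\qquad \frac1{\nu(s)}=\int_0^\infty\frac s{s+t}\,d\gamma(t), \tag{10}$$
*where $\varphi>0$, $\int\varphi\le2m/3$, and $\gamma$ is a probability measure. Moreover, $\kappa$ is an increasing function of each $s_j$.*

*Proof.* The function $\nu$ is holomorphic off $(-\infty,0]$. It tends to $1$ at infinity and is $O(|s|^{-1/2})$ at $0$. Cauchy's formula around the cut gives the first representation, with
$$\varphi(t)=-\frac1\pi\operatorname{Im}\nu(-t+i0)=\frac{t+\kappa}{\pi\mu\sqrt t\,\prod_j(t+s_j)} .$$
By (6),
$$\int\varphi=\lim_{s\to\infty}s(\nu-1)=3m-s_*-\frac W\mu=3m-\frac{7\langle Z^{3/2}\rangle}{3\langle Z^{1/2}\rangle}\le\frac{2m}3 .$$

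Thus $\nu$ is a Stieltjes function. The reciprocal of a nonzero Stieltjes function has the form $c_0+c_1s+\int s(s+t)^{-1}d\gamma(t)$, with $c_0,c_1\ge0$ and $\gamma$ a nonnegative measure on $(0,\infty)$ [13, Theorems 6.2 and 7.3]. Since $\nu(0^+)=\infty$ and $\nu(\infty)=1$, we have $c_0=c_1=0$ and $\gamma$ has mass one.

Finally, differentiating $[h]=0$ with respect to $s_j$ gives
$$[s^{-5/2}]\,\partial\kappa/\partial s_j=-h[s_1,s_2,s_3,s_j]=\mu\,\nu(s_j)/s_j^2>0. \qquad∎$$

**Lemma 4.** *Every asymmetric libration point is nondegenerate. It is either a local maximum of $V$ with $\sigma<\frac16$, or a saddle with $\sigma>\frac45$.*

*Proof.* For a vector $v$ put $v_j=(q-P_j)\cdot v$. We have $\sum g(s_j)=-3\mu$, $g'=h'+\mu$, and $3|v|^2=2\sum v_j^2-\frac23(\sum v_j)^2$. Therefore
$$\tfrac12D^2V(v,v)=\sum h'(s_j)v_j^2+\frac\mu3\Big(\sum v_j\Big)^2 .$$
The triples $(v_j)$ fill the plane $\sum(s_j-s_*)v_j=0$. This plane is parametrized by
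$$v_j=\frac{\psi(s_j)}{P'(s_j)},\qquad \psi=\psi_2f+\psi_0,\qquad f(s)=s^2-(1+2\sigma)s,$$
with $(\psi_2,\psi_0)\in\mathbb R^2$. In these coordinates,
$$\frac1{2\mu}D^2V=\frac{\psi_2^2}3-\Big[\frac{\nu\psi^2}{s^2}\Big]. \tag{11}$$

For a positive function $\omega$, the quadratic form $[\omega\psi^2]$ has $\psi_0^2$-coefficient $[\omega]$ and determinant
$$-\omega(s_1)\omega(s_2)\omega(s_3)\,\big[(s-s_*)^2/\omega\big]. \tag{12}$$
This is the Cauchy–Binet formula. Indeed, for $\{i,j,l\}=\{1,2,3\}$,
$$f(s_i)-f(s_j)=(s_i-s_j)(s_*-s_l),\qquad P'(s_i)P'(s_j)=-(s_i-s_j)^2P'(s_l).$$
Put $J_n=[s^n(s-s_*)^2]$. From (1),
$$[s^{-2}]=3E/p^2,\qquad J_2=E-3,\qquad J_3=p+3(\sigma-1)(1+2\sigma).$$
By Lemma 2 there are two cases.

*Let $\sigma<\frac16$.* By (12), the form $[\psi^2/s^2]-\psi_2^2/3$ has determinant $(3-2E)/p^2>0$, so it is positive definite. Next take $\omega=s^{-2}(s+t)^{-1}$ with $t>0$. Then $[\omega]>0$ by convexity. The determinant (12) has the sign of $-(J_3+tJ_2)$, which is positive because $p<2$ and $E<3$. So $[\omega\psi^2]$ is positive definite too. By the first formula in (10), the form (11) is negative definite.

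*Let $\sigma>\frac45$.* Order $s_1<s_2<s_3$ and write $\nu_j=\nu(s_j)$. By (12), the determinant of (11) is $-\nu_1\nu_2\nu_3p^{-2}(D_1+D_2)$, where
$$D_1=\Big[\frac{s^2(s-s_*)^2}{\nu}\Big],\qquad D_2=\frac{p^2\,[\nu/s^2]}{3\nu_1\nu_2\nu_3}.$$
Since $\nu$ is decreasing and convex, the Leibniz rule for divided differences gives $[\nu/s^2]\ge\nu_1[s^{-2}]$. Also $s_2\ge m-\rho\ge m/2$ and $s_3\ge m$. Lemma 3 then gives $\nu_2\nu_3\le\frac73\cdot\frac53<4$. Hence $D_2>E/4$.

By the second formula in (10), $D_1=\int J(t)\,d\gamma(t)$, where $J(t)=[s^3(s-s_*)^2/(s+t)]$. Put $\Pi(t)=\prod(t+s_j)$. Reducing $s^3(s-s_*)^2$ modulo $P$ yields the two equivalent identities
$$\Pi J=J_3t^2+(\sigma-1)(3Es_*-p)\,t+p(E-3),$$
$$\Pi\,(J-E+3)=(3-E)t^3+\big(p+3(1-\sigma)E\big)t^2+(1-\sigma)p\,t .$$
For $\sigma\ge1$ the first has nonnegative coefficients, since $p\le m^3<3Es_*$. Thus $D_1\ge0$. For $\sigma<1$ the second gives $D_1\ge E-3$. Then $D_1+D_2>\frac54E-3>0$, because $E>2.44$. In both cases the Hessian has negative determinant. ∎

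### 3.3. Bifurcations from the axes and the total count

On the $X$-axis, identity (8) reads
$$3X(W-w)=B\,(K-\kappa). \tag{13}$$

**Lemma 5.** *On the $X$-axis, $W-w$ has exactly three zeros, all simple:*
$$X_2\in(0.30,0.32),\qquad X_3\in(-0.31,-0.30),\qquad X_7\in(X_-,-1.1).$$
*It is positive exactly on $(X_7,X_3)\cup(X_2,1)$. With $k_i=K(X_i)=\kappa(X_i)$ for $i=2,3,7$, we have $k_1<k_2<\dots<k_8$.*

*Proof.* By Lemma 2 it suffices to treat three ranges.

*The range $0<\sigma\le\frac16$.* Let $\zeta=1-3t_1$, so that $\langle\zeta\rangle=0$ and $\langle\zeta^2\rangle=\frac12$. Then
$$Z=m(1+\alpha\zeta),\quad \tilde Z=E(1+\beta\zeta),\qquad \alpha=\frac Xm,\quad \beta=-\frac X{m-X}.$$
With $I_r(\alpha)=\langle(1+\alpha\zeta)^r\rangle$, formula (6) becomes
$$W=\frac{m^{1/2}M}{E^{3/2}I_{3/2}(\beta)},\qquad M=mI_{3/2}(\alpha)-\tfrac37(m+1)I_{1/2}(\alpha).$$
By convexity, $I_{3/2}$ increases and $I_{1/2}$ decreases as the argument moves away from $0$. Log-convexity in $r$ gives $I_{3/2}/I_{1/2}\le I_2/I_1=1+\alpha^2/2$.

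Differentiate with respect to $\sigma$ along either half-axis. Then $dM/d\sigma\ge I_{3/2}-\frac37I_{1/2}>0$. Since $\alpha^2\le\frac6{49}$,
$$\frac{M}{dM/d\sigma}\le m-\frac3{4+7\alpha^2/2}\le\frac{91}{186}.$$
The logarithmic derivative of $m^{1/2}M$ is therefore at least $\frac37+\frac{186}{91}>2.47$.

The logarithmic derivative of $E^{3/2}$ is at most $\frac{72}{43}$. From $\beta I_{3/2}'=\frac32(I_{3/2}-I_{1/2})\le\frac34\beta^2I_{3/2}$ we obtain
$$\frac d{d\sigma}\log I_{3/2}(\beta)\le\frac{3(1-\rho^2)}{8(1-\rho+\rho^2)^3}\le\frac34 .$$
For the last step put $\delta=\frac12-\rho$, and note that
$$2\big(\tfrac34+\delta^2\big)^3\ge\tfrac{27}{32}+\tfrac{27}8\delta^2\ge\tfrac34+\delta-\delta^2.$$
Since $\frac{72}{43}+\frac34<2.43$, we conclude that $dW/d\sigma>0$. As $W(0)=\frac17<w$, Lemma 2 gives exactly one zero on each side. Table 1 and (13) locate them.

*The range $X\ge\sqrt{4/5}$.* From $h(b^2)=h'(b^2)=0$,
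$$W=\ell-\kappa b^{-7}\big(b^2+\tfrac52(X-1)\big),\qquad \ell=b^{-3}+\tfrac32(X-1)b^{-5}.$$
Here $\ell$ is the value at $s_*$ of the tangent to $s^{-3/2}$ at $b^2$. For $X>1$ this gives $W<\ell<s_*^{-3/2}<w$. For $X<1$, Taylor's formula, (9) and $b>1.6$ give
$$W>s_*^{-3/2}-a^2\big(\tfrac{15}8b^{-7}+b^{-5}\big)>w+0.18a-0.17a^2>w .$$

*The range $X\le-0.875$.* By (13), $W-w$ has the sign of $K-\kappa$. By Lemma 3, $\kappa$ decreases as $X$ increases. On $[-1.1,-0.875]$, Lemma 1 and Table 1 give $K>0.62>\kappa$. On $(X_-,-1.1]$ we have $(K-\kappa)'>0$, and for $X\le X_-$ we have $K\le0<\kappa$. So there is exactly one zero $X_7$, it is simple, and $\kappa(-1.1)<k_7<K(-1.1)$.

Lemma 1 and Table 1 now give
$$k_1<0.34<k_2<0.36<k_3<0.41<k_4<k_5<0.5<k_6<0.61<k_7<0.634<k_8 . \qquad∎$$

*Proof of Theorem 1.* Let $\Gamma$ be the part of $\{W=w\}$ in the open sector $0<\arg q<\pi/3$. It is bounded. Differentiating (8) at a point of $\Gamma$ shows that $dW(v)=d\kappa(v)=0$ implies $D^2V\,v=0$. By Lemma 4, this forces $v=0$. Thus $\Gamma$ is a smooth curve, and $\kappa$ is strictly monotone on each component. In particular, no component is a closed curve.

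Each end of a component therefore tends to the boundary of the sector. By Lemma 5, its limit is $P_1$ or one of the three boundary points corresponding to $X_2,X_3,X_7$. These zeros are simple. By the implicit function theorem, exactly one end arrives at each of them.

By Lemma 2, no component meets the annulus $\frac16\le\sigma\le\frac45$. Inside the annulus there is thus exactly one arc. It joins the points corresponding to $X_2$ and $X_3$, and $\kappa$ maps it bijectively onto $(k_2,k_3)$.

By (9), $\kappa\to0$ at $P_1$. So on any outer arc, the end towards which $\kappa$ increases corresponds to $X_7$. There is therefore exactly one outer arc. Its other end is $P_1$, and $\kappa$ maps it bijectively onto $(0,k_7)$.

Consequently there are six asymmetric saddles for $k<k_7$, six asymmetric maxima for $k_2<k<k_3$, and no other asymmetric libration points.

By Lemma 1, the number $n$ of solutions $X\neq0$ of $K(X)=k$ is:

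- 5 for $k<k_1$, and 4 at $k_1$;
- 3 on $(k_1,k_4)\cup(k_4,k_5)\cup(k_6,k_8)$;
- 2 at $k_4,k_5,k_6,k_8$;
- 1 on $(k_5,k_6)\cup(k_8,\infty)$.

The three axes carry $1+3n$ libration points, which gives the table. ∎

## 4. Stability of the libration points

As in [9], a libration point is *linearly stable* if its four characteristic roots are distinct and purely imaginary. We call it *unstable* if a root has positive real part.

**Theorem 2.** *The only degenerate libration points are the central point at $\epsilon_4$, and the points $X_i$ at $\epsilon_i$ $(i\ne4)$ with their rotated copies. The others behave as follows.*

1. *The central point is unstable for $\epsilon<\frac23$, and linearly stable for $\epsilon>\frac23$, $\epsilon\ne\epsilon_4$. It is Lyapunov stable for $\epsilon>\epsilon_4$.*
2. *The six inner asymmetric points are linearly and Lyapunov stable. So are the collinear points in*
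$$(X_8,X_6)\cup(X_3,X_5)\cup(X_2,1)\cup(1,X_1).$$
3. *There is a value $\epsilon_s\in(1.02,1.05)$ such that the collinear point with $X<X_7$ is unstable for $\epsilon<\epsilon_s$ and linearly stable for $\epsilon_s<\epsilon<\epsilon_7$.*
4. *All remaining nondegenerate points are saddles of $\Omega$, and are unstable.*

*At the thresholds $\frac23$ and $\epsilon_s$, the point concerned has double imaginary roots.*

*Proof.* Let $e_1,e_2$ be the eigenvalues of $D^2V$. Those of $D^2\Omega$ are $\sqrt3e_1,\sqrt3e_2$, so the characteristic equation is
$$\chi^4+\big(4-\sqrt3(e_1+e_2)\big)\chi^2+3e_1e_2=0 .$$
A saddle is unstable. A nondegenerate maximum is linearly stable. It is also Lyapunov stable, because the Jacobi integral has a strict local maximum there. A nondegenerate minimum is linearly stable if
$$S:=\sqrt{e_1}+\sqrt{e_2}<2\cdot3^{-1/4}=1.5196\ldots \tag{14}$$
It has double imaginary roots in the case of equality, and is unstable otherwise.

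At the origin, $\sqrt3e_1=\sqrt3e_2=1+\frac{3\sqrt3}4(2-3\epsilon)$. This proves item 1.

At a collinear point take $e_1=V_{XX}=-BK'$ and $e_2=V_{YY}$. By (2) and (13),
$$e_2=3\big(g'(b^2)-\mu_0\big)=9X(k-\kappa)[s^{-5/2}]=27X^2[s^{-5/2}]\,\frac{W-w}B .$$
Lemmas 1 and 5 determine both signs. The intervals in item 2 carry maxima, the range $X<X_7$ carries minima, and the other nondegenerate collinear points are saddles. With Lemma 4, this proves everything except item 3.

Parametrize the minima by $\eta=-\xi$. Then $0.6<\eta<\frac98$ and $0.32<z<0.63$, while $k<0.64$ decreases as $\eta$ increases. For $0.46\le k\le0.64$ we have $\tau_k>1$ on this range of $z$. Since $\lambda\ge\sqrt3$, formula (5) gives $F_k''<0$. Also $\partial_kF_k'=H/b^5<0$.

Hence $e_1$ increases along the branch for $\eta\le0.9$, and afterwards stays above its value at $0.9$. Its values at $\eta=0.8$ and $0.9$ are $0.529\ldots$ and $0.783\ldots$ From (2),
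$$\mu_0=\frac{g(a^2)}{2\eta}>\frac{w-a^{-3}}{2\eta},\qquad g(b^2)=-a\mu_0 .$$

*For $\eta\le0.8$* we have $k>0.56$, $\mu_0>0.05$ and $\max g'=\frac37(7k/3)^{-5/2}<0.22$. So $e_2<0.51$ and $S<1.45$.

*For $\eta\ge0.9$*, the concave function $w-a^{-3}-0.12\eta$ is positive at both $0.9$ and $\frac98$. Thus $\mu_0>0.06$, and
$$e_2=\frac3{b^2}\Big(\tfrac52w-b^{-3}+\mu_0\big(\tfrac52a-b^2\big)\Big)>\frac{3(0.747-b^{-3})}{b^2}>0.44,$$
where the last quotient increases with $\eta$. So $S>1.54$.

*For $0.8\le\eta\le0.9$*, differentiate $e_2=g(a^2)+2g(b^2)+3g'(b^2)$ along the branch, using $dk/d\eta=e_1/B$:
$$\frac{de_2}{d\eta}=2ag'(a^2)+\frac{2\eta}{b^9}\Big(3b^4-\tfrac{45}4b^2+k\big(\tfrac{105}4-5b^2\big)\Big)+e_1\,\frac{\frac{15}2b^{-2}-2-\lambda^{-5}}{2\eta+a\lambda^{-5}} .$$
Here $1.39\le b^2\le1.56$ and $k>0.46$. The first term is positive. The second exceeds $-1.8\cdot1.77/4.4>-0.73$, and the third exceeds $0.529\cdot1.4>0.74$. So $S$ is strictly increasing on this interval.

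Therefore $S$ crosses the level (14) exactly once. At $\eta=0.85$ and $0.86$, the rounded values of $(S,k)$ are $(1.508,\,0.5200)$ and $(1.531,\,0.5101)$. This locates $\epsilon_s$. ∎

## 5. Newton–Raphson basins of attraction

The Newton–Raphson map is $\mathcal N(q)=q-(D^2V)^{-1}\nabla V$. Every nondegenerate libration point is an attracting fixed point. For noncritical $\epsilon$, Theorem 1 therefore also counts the basins of the libration points. Their extent, observed numerically in [9], has a short explanation.

**Proposition 3.** *For $\epsilon\ne\epsilon_4$, the basin of the central point contains the exterior of a disc. All other basins, and the set of non-converging initial conditions, are bounded.*

*Proof.* Write $V=|q|^2/(2\sqrt3)+V_0$. At infinity, $\nabla V_0=O(\rho^{-2})$ and $D^2V_0=O(\rho^{-3})$. For large $\rho$ the Hessian of $V$ is thus invertible, and
$$\mathcal N(q)=(D^2V)^{-1}\big(D^2V_0\,q-\nabla V_0\big)=O(\rho^{-2}).$$
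For $\epsilon\ne\epsilon_4$ the origin attracts a neighbourhood of itself. Every sufficiently distant point enters this neighbourhood in one step. ∎

## 6. Discussion and conclusions

The libration points of the equal-mass model have been classified for all $\epsilon>0$. The main conclusions are these.

1. Their number is 4, 7, 10, 13, 16, 19 or 22. Each value occurs, so 22 is the sharp upper bound.
2. The sequence 22, 16, 22, 16, 10 found numerically in [9] is correct on $(0,1]$, apart from three isolated values of $\epsilon$ with 19, 13 and 13 points.
3. The passage from 16 to 10 points, described in [9] as a collision with the central point, consists of two events. Three points pass through the centre at $\epsilon_4$. Three pairs then annihilate away from the centre at $\epsilon_5$.
4. Exactly three further bifurcations occur for $\epsilon>1$. The number of points rises again to 16 before settling at 4.
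5. Asymmetric libration points never bifurcate off the axes. They form one family of saddles and one family of Lyapunov stable maxima.
6. The central point is unstable for $\epsilon<2/3$, which corrects the statement in [9] that it is always stable.

The nonlinear stability of the linearly stable minima and of the degenerate points is not decided here, and unequal masses are not treated.
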